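# Large Sets and the Locally Fine Coreflection in Products of Partition-complete Spaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Hohti, Hušek and Pelant that $\lambda m\Pi\mu_i$ contains all open covers of a countable product of regular, $\sigma$-partition-complete spaces with supercomplete pre-uniformities $\mu_i$. The proof uses one decreasing sequence of sets and one maximal filter. Their second main theorem, on normal covers of arbitrary products of partition-complete spaces, is false as stated. We give a counterexample and determine which covers belong to the locally fine coreflection under its hypotheses. The original conclusion is recovered when each factor is, in addition, Čech-complete or first countable.

AMS Subject Classification: Primary 54B10, 54E15, Secondary 54D20.

## 1. Introduction.

Ginsburg and Isbell [3] introduced the locally fine coreflection $\lambda\mu$ of a uniformity $\mu$, and showed that for a complete metric space it contains every open cover. Pelant [13] proved that for any product of complete metric spaces it contains every normal cover. For countable products one can ask for all open covers, and this strengthens paracompactness theorems going back to Frolík [2]. Such results were obtained for C-scattered factors in [7] and for Čech-scattered factors in [8]. Hohti, Hušek and Pelant [6] took up both lines of work for partition-complete spaces, and stated two main results, Theorems A and B.

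Their proof of Theorem A passes from a stationary winning strategy to transfinite decomposition trees, forms a "perverse product" of these trees, and ends with a well-founded induction on $\lambda$-neighbourhoods. They also point out a second route, through Plewe's theorem on spatial products of locales [14] and Hohti's translation between locales and pre-uniformities [5]. That route covers partition-complete factors but not $\sigma$-partition-complete ones. (We rely on [5] and [6] for the content of [14].)

The proof below needs no trees, games, ranks or locales, and the $\sigma$-partition-complete case costs one extra choice in each coordinate. It consists of Lemmas 2.1(1), 3.1 and 4.1 and the paragraph proving Theorem 6.1. No result of [6] is used.

Two ingredients are old. Following sets on which a cover fails to be uniform is the contrapositive of the tree method of [13], and is close to the game in [5, Theorem 6]. The maximal filter comes from the usual proof of Tychonoff's theorem. The simplification comes from applying completeness to certain closed "shadows" of a set in the factors, rather than to its projections.

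We prove the first theorem of [6] in full, with the operation $m$ as defined there (see Section 5).

**Theorem A (Theorem 6.1):** *If $X_i$, $i\in\mathbb N$, are regular $\sigma$-partition-complete spaces with supercomplete pre-uniformities $\mu_i$, then every open cover of $\Pi X_i$ belongs to $\lambda m\Pi\mu_i$.*

Theorem B of [6] asserts that $\lambda\Pi\mu_i$ contains all normal covers, for any family of partition-complete spaces with supercomplete uniformities. **This assertion is false** (Example 7.1). We prove the following in its place, from the same lemmas.

**Theorem B′ (Theorem 7.2):** *Let $X_i$, $i\in I$, be regular partition-complete spaces with supercomplete pre-uniformities $\mu_i$. Then $\lambda\Pi\mu_i$ contains every cover with a point-countable refinement by basic open sets. If the $\mu_i$ are uniformities, it contains no other covers. It contains all normal covers if the finite subproducts have countable tightness, or if each factor is Čech-complete or first countable.*

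## 2. Preliminaries.

Spaces are non-empty, paracompact spaces are Hausdorff, and a uniformity for a space induces its topology. Standard topological facts can be found in [1]. A *box* in $\Pi X_i$ is a non-empty set $B=\Pi B_i$ such that each $B_i$ is open and $I(B)=\{i: B_i\neq X_i\}$ is finite.

**Pre-uniformities.** A *pre-uniformity* is a filter of covers with respect to refinement. The product $\Pi\mu_i$ is generated by the covers $\pi_i^{-1}[\mathcal U]$ with $\mathcal U\in\mu_i$. A pre-uniformity $\nu$ is *locally fine* if it contains the cover

$$\{U\cap V:\ U\in\mathcal U,\ V\in\mathcal V_U\}\tag{1}$$

whenever it contains $\mathcal U$ and all the $\mathcal V_U$. The smallest locally fine pre-uniformity containing $\mu$ is $\lambda\mu$.

We call $\mu$ *supercomplete* if $\lambda\mu$ contains all open covers. For pre-uniformities, [6] requires that $\mu$ itself contain them, so our hypothesis is the weaker one. We shall use the following observation.

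$(*)$ *If $\nu\supset\Pi\mu_i$ is locally fine and $\mu_i$ is supercomplete, then $\pi_i^{-1}[\mathcal U]\in\nu$ for every open cover $\mathcal U$ of $X_i$.*

Indeed, the covers of $X_i$ whose preimages lie in $\nu$ form a locally fine pre-uniformity containing $\mu_i$.

**Large sets.** A *system of large sets* on $X$ is a non-empty family of non-empty subsets of $X$ that is closed under supersets. The other subsets are called *small*. A cover $\mathcal U$ of $X$ is *admissible* if for every large $A$ there is $U\in\mathcal U$ such that $A\cap U$ is large. When $X$ is a product, a cover of a factor is called admissible if its preimage in $X$ is.

**Lemma 2.1:**

1) *If $\nu$ is locally fine and the cover $\mathcal G$ is not in $\nu$, then there is a system of large sets for which all covers in $\nu$ are admissible and all members of $\mathcal G$ are small.*

2) *For any system of large sets, the admissible covers form a locally fine pre-uniformity.*

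**Proof.** 1) Call $A$ small if $\mathcal G$ is *$\nu$-uniform on $A$*, that is, if for some $\mathcal V\in\nu$ each set $A\cap V$, $V\in\mathcal V$, lies in a member of $\mathcal G$. The members of $\mathcal G$ are small, subsets of small sets are small, and $X$ is large. Let $\mathcal U\in\nu$. If every $A\cap U$, $U\in\mathcal U$, is small, as witnessed by $\mathcal V_U$, then the cover (1) witnesses that $A$ is small. So $\mathcal U$ is admissible.

2) The cover $\{X\}$ is admissible, and so is any cover with an admissible refinement. For a cover of the form (1), choose first $U$ and then $V$. The meet of two covers is a special case of (1). ∎

## 3. Partition-completeness and shadows.

A cover $\mathcal E$ of a space $Y$ is *exhaustive* if for each non-empty $S\subset Y$ there is $E\in\mathcal E$ with $E\cap S$ non-empty and open in $S$. A sequence $(\mathcal E_k)$ of covers is *complete* if every filter on $Y$ containing a member of each $\mathcal E_k$ has a cluster point.

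As in [6], we take *partition-complete* to mean that $Y$ has a complete sequence of exhaustive covers (see [11]). The left-open partitions used in [16] are exhaustive, since one can take the first member that meets $S$. A space is *$\sigma$-partition-complete* if it has a countable cover by closed partition-complete subspaces.

In this section and the next, $X=\Pi_I X_i$ is a product of regular spaces, with a system of large sets for which **all open covers of the factors are admissible**. The $i$-th *shadow* of $A\subset X$ is

$$S_i(A)=\{t\in X_i:\ A\cap\pi_i^{-1}[U]\text{ is large for every open }U\ni t\}.$$

Clearly $A'\subset A$ implies $S_i(A')\subset S_i(A)$.

**Lemma 3.1:** *Let $A$ be large. Then $S_i(A)$ is a non-empty closed subset of $\overline{\pi_i[A]}$. If $\mathcal E$ is an exhaustive cover of a subspace containing $S_i(A)$, then there are a large $A'\subset A$ and $E\in\mathcal E$ with $S_i(A')\subset E$.*

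**Proof.** The complement of $S=S_i(A)$ is the union of the open sets $U$ for which $A\cap\pi_i^{-1}[U]$ is small. One of these is $X_i\setminus\overline{\pi_i[A]}$, and by admissibility they do not cover $X_i$. This proves the first statement.

Choose $E\in\mathcal E$ and an open $W\subset X_i$ with $E\cap S=W\cap S\ne\emptyset$. By regularity there is an open $U$ that meets $S$ and satisfies $\overline U\subset W$. Then $A'=A\cap\pi_i^{-1}[U]$ is large, and $S_i(A')\subset S\cap\overline U\subset E$. ∎

## 4. The point lemma.

**Lemma 4.1:** *Let $J\subset I$ be countable, and suppose that each $X_i$, $i\in J$, has an admissible cover by closed partition-complete subspaces. Then for every large $A$ there is $x\in X$ such that $A\cap B$ is large for all boxes $B\ni x$ with $I(B)\subset J$.*

**Proof.** We construct large sets $A=A_0\supset A_1\supset\cdots$, treating one pair $(i,k)\in J\times\mathbb N$ at each step. When an index $i$ first occurs, we begin by shrinking the current set to a large subset of $\pi_i^{-1}[Y_i]$, where $Y_i\subset X_i$ is closed and partition-complete. We then fix a complete sequence $(\mathcal E_{i,k})_k$ of exhaustive covers of $Y_i$. From now on the $i$-th shadows lie in $Y_i$. If $(i,k)$ is the $n$-th pair, Lemma 3.1 gives a large subset $A_n$ of the current set with

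$$S_i(A_n)\subset E_{i,k}\quad\text{for some }E_{i,k}\in\mathcal E_{i,k}.$$

By Zorn's lemma, the $A_n$ belong to a filter $\mathcal F$ that is maximal among the filters consisting of large sets. Fix $i\in J$. The shadows $S_i(C)$, $C\in\mathcal F$, form a filter base of closed sets. The filter they generate contains $Y_i$ and every $E_{i,k}$. By completeness they have a common point $x_i$.

Let $U\ni x_i$ be open. The sets $C\cap\pi_i^{-1}[U]$, $C\in\mathcal F$, are all large, so $\pi_i^{-1}[U]\in\mathcal F$ by maximality. Choose $x_i$ arbitrarily for $i\notin J$. Every box $B\ni x$ with $I(B)\subset J$ now belongs to $\mathcal F$, and hence so does $A\cap B$. ∎

## 5. The metric-fine modification.

We use the definition given for pre-uniformities in [6, Section 5]. A cover belongs to $m\mu$ if it is $\mu$-uniform on each member of some countable closed cover of the space. We need only that $m\mu$ contains $\mu$ and all countable closed covers, and both facts are immediate. Two variants of the definition are discussed in Section 8.

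## 6. Open covers of countable products.

The following contains Theorems 6.1 and 6.4 of [6].

**Theorem 6.1:** *Let $X_i$, $i\in\mathbb N$, be regular $\sigma$-partition-complete spaces with supercomplete pre-uniformities $\mu_i$. Then every open cover of $X=\Pi X_i$ belongs to $\lambda m\Pi\mu_i$. If the $X_i$ are partition-complete, it belongs to $\lambda\Pi\mu_i$.*

**Proof.** Let $\nu$ be the pre-uniformity in question, and suppose that an open cover $\mathcal G$ is not in $\nu$. Take the large sets given by Lemma 2.1(1). By $(*)$, the open covers of the factors are admissible. In the first case, a countable cover of $X_i$ by closed partition-complete subspaces is admissible, because its preimage lies in $m\Pi\mu_i$. In the second case we use the cover $\{X_i\}$. Lemma 4.1, with $J=\mathbb N$ and $A=X$, gives a point all of whose neighbourhoods are large. But this point lies in a member of $\mathcal G$, which is small. ∎

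The topological consequence announced in [6] also follows directly from Lemma 4.1.

**Corollary 6.2:** *A countable product $X=\Pi X_i$ of $\sigma$-partition-complete paracompact spaces is paracompact.*

**Proof.** Let $\mathcal G$ be an open cover of $X$. Call a set small if it is covered by a family of open sets that is $\sigma$-locally finite in $X$ and whose members lie in members of $\mathcal G$. Suppose that $X$ is large.

Countable unions of small sets are small, so countable covers are admissible. Let $\mathcal U$ be a locally finite open cover of $X$. If each $A\cap U$ is small, as witnessed by $\mathcal W_U$, then $\{U\cap W: U\in\mathcal U,\ W\in\mathcal W_U\}$ witnesses that $A$ is small. Thus $\mathcal U$ is admissible, and by paracompactness so are all open covers of the factors. Lemma 4.1 now gives a large member of $\mathcal G$, which is absurd.

Hence every open cover of $X$ has a $\sigma$-locally finite open refinement. A regular space with this property is paracompact [10]. ∎

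## 7. Normal covers of arbitrary products.

We first refute Theorem B (Theorem 7.5) of [6]. Like Stone's proof that $\mathbb N^{\omega_1}$ is not normal [15], the example rests on the fact that no map $\omega_1\to\mathbb N$ is injective. It is in the spirit of the known non-rectangular products (cf. [12]).

**Example 7.1:** *There is a partition-complete paracompact space $Z$ with the following property. If $\mu$ is the product of the fine uniformities of $Z$ and of $\omega_1$ copies of the discrete space $\mathbb N$, then some partition of $X=Z\times\mathbb N^{\omega_1}$ into two clopen sets is not in $\lambda\mu$.*

**Proof.** Let $D$ be the set of injective maps from finite subsets of $\omega_1$ into $\mathbb N$. Put $Z=D\cup\{\infty\}$. The points of $D$ are isolated, and the basic neighbourhoods of $\infty$ are

$$N_F=\{\infty\}\cup\{s\in D: F\subset\operatorname{dom}s\},\qquad F\subset\omega_1\text{ finite}.$$

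The space $Z$ is Hausdorff. Each open cover is refined by a clopen partition consisting of one $N_F$ and singletons. Hence $Z$ is paracompact, and its fine uniformity contains all open covers. Every non-empty subspace has an isolated point, so the cover by singletons is exhaustive. Repeating this cover gives a complete sequence. The same statements hold for $\mathbb N$. Thus all hypotheses of Theorem B of [6] are satisfied.

For $s\in D$, let $\langle s\rangle$ be the clopen set of all $y\in\mathbb N^{\omega_1}$ extending $s$. Put

$$H=\bigcup_{s\in D}\{s\}\times\langle s\rangle .$$

This set is open in $X$ and closed in $D\times\mathbb N^{\omega_1}$. Given a point $(\infty,y)$, choose $\alpha\ne\beta$ with $y_\alpha=y_\beta$. Its neighbourhood $N_{\{\alpha,\beta\}}\times\{y': y'_\alpha=y'_\beta\}$ misses $H$, since the members of $D$ are injective. So $H$ is clopen, and $\{H,X\setminus H\}$ is a normal cover.

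Call a set large if it contains some $N_F\times\langle s\rangle$ with $s\in D$. An open cover of $Z$ is admissible: enlarge $F$ until $N_F$ lies in one of its members. A cover of the $\alpha$-th copy of $\mathbb N$ is admissible: extend $s$ within $D$ so that $\alpha\in\operatorname{dom}s$. By Lemma 2.1(2), every cover in $\lambda\mu$ is admissible, and in particular has a large member.

However, $N_F\times\langle s\rangle$ contains points $(\infty,y)$, which are outside $H$. It also contains $\{t\}\times\langle t\rangle\subset H$, where $t\in D$ is any extension of $s$ with $F\subset\operatorname{dom}t$. So neither $H$ nor $X\setminus H$ is large. ∎

The argument in [6] inserts decomposition trees into a tree of uniform refinements, and then treats the end elements as a $\lambda$-cover. But the successors of a node in a decomposition tree need not form a uniform cover. In $Z$, for instance, $\{\infty\}$ together with the closed sets missing $\infty$ is not a uniform cover.

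We turn to the corrected statement. Its third case includes Pelant's theorem [13]. The device of collecting countably many coordinates is familiar from factorization theorems such as Gleason's (see [9]). For related work on refinements of normal covers in infinite products, see Yajima [17].

**Theorem 7.2:** *Let $X_i$, $i\in I$, be regular partition-complete spaces with supercomplete pre-uniformities $\mu_i$. A cover $\mathcal G$ of $X=\Pi X_i$ belongs to $\lambda\Pi\mu_i$ in each of the following cases:*

1) *$\mathcal G$ has a point-countable refinement by boxes;*
2) *$\mathcal G$ is normal, and all finite subproducts have countable tightness;*
3) *$\mathcal G$ is normal, and each $X_i$ is Čech-complete or first countable.*

*If the $\mu_i$ are uniformities, then every member of $\lambda\Pi\mu_i$ has a locally finite refinement by boxes. In that case condition 1) is also necessary.*

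**Proof.** For the last statement, note that the covers with a locally finite refinement by boxes form a locally fine pre-uniformity. It contains $\Pi\mu_i$, because uniform covers have locally finite open refinements [15].

Now suppose that $\mathcal G\notin\lambda\Pi\mu_i$, and take the large sets given by Lemma 2.1(1). By $(*)$, Sections 3 and 4 apply. Fix a complete sequence $(\mathcal E_{i,k})_k$ of exhaustive covers of each $X_i$. A Čech-complete space has a complete sequence of open covers [1, 3.9.2], and for such factors we take the covers open. Fix $a\in X$, and for finite $F\subset I$ put

$$X(F)=\{x\in X: x_i=a_i\text{ for all }i\notin F\}.$$

*The construction.* Start with $A_0=X$ and $F_1=\emptyset$. At stage $n\geq1$ we have a large set $A_{n-1}$ and a finite set $F_n\subset I$. Apply Lemma 3.1 to each pair $(i,k)$ with $i\in F_n$ and $k\le n$ that has not yet been treated. This gives a large $A_n\subset A_{n-1}$ and sets $E_{i,k}\in\mathcal E_{i,k}$ such that $S_i(A_n)\subset E_{i,k}$ for all $i\in F_n$ and $k\le n$.

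By Lemma 4.1 there is $x^n\in X(F_n)$ such that

$$A_n\cap B\text{ is large for every box }B\ni x^n\text{ with }I(B)\subset F_n.\tag{2}$$

In particular $x^n_i\in S_i(A_n)$ for $i\in F_n$, so $x^n$ belongs to

$$Q_n=\{x\in X(F_n): x_i\in E_{i,k}\text{ for }i\in F_n,\ k\le n\}.$$

Next we choose and enumerate a countable set $J_n\subset I$, in a way specified below. Let $F_{n+1}$ consist of $F_n$ and the first $n$ elements of each of $J_1,\dots,J_n$ (all of them, if there are fewer). Thus $J=\bigcup F_n$ contains every $J_n$.

Any sequence of points $s^n\in Q_n$ has a cluster point. To see this, fix a free ultrafilter on $\mathbb N$. For $i\in J$, its image under $n\mapsto s^n_i$ contains every $E_{i,k}$, and therefore converges. For $i\notin J$ the coordinate is constant.

*Case 1).* Let $\mathcal R$ be a point-countable refinement of $\mathcal G$ by boxes. Take

$$J_n=\bigcup\{I(R): x^n\in R\in\mathcal R\}.$$

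Some $R\in\mathcal R$ contains a cluster point of $(x^n)$, and hence contains $x^n$ for infinitely many $n$. Then $I(R)\subset J$, so $I(R)\subset F_n$ for one of these $n$. By (2), $R$ is large, a contradiction.

*Cases 2) and 3).* As $\mathcal G$ is normal, there is a continuous pseudometric $d$ on $X$ such that every set of diameter at most $3$ lies in a member of $\mathcal G$. Let $\Sigma$ be the union of all the $X(F)$, which is dense in $X$. Let $p_n:X\to X(F_n)$ be the natural retraction, and put

$$T_n=\{y\in\Sigma: d(y,p_ny)>1\}.$$

We claim that $x^n\in\overline{p_n[T_n]}$. Otherwise there is a box $B\ni x^n$ with $I(B)\subset F_n$ such that $B$ misses $T_n$ and $p_n[B]$ has diameter at most $1$. Then $d(y,p_ny)\le1$ on $B\cap\Sigma$, and by continuity on all of $B$. So $B$ has diameter at most $3$ and is small, contrary to (2).

Next we find a countable set $C_n\subset T_n$ and a point

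$$s^n\in Q_n\cap\overline{p_n[C_n]}.\tag{3}$$

In case 2), countable tightness gives this with $s^n=x^n$.

In case 3), choose for each $i\in F_n$ decreasing open neighbourhoods $U_{i,l}$, $l\in\mathbb N$, of $x^n_i$ as follows. If $X_i$ is Čech-complete, let $U_{i,l}$ lie in a member of $\mathcal E_{i,l}$ and have its closure in the open set $\bigcap_{k\le n}E_{i,k}$. Otherwise let the $U_{i,l}$ form a local base. In either event, every ultrafilter containing all the $U_{i,l}$ converges to a point of $\bigcap_{k\le n}E_{i,k}$. By the claim there are $y^l\in T_n$ with $y^l_i\in U_{i,l}$ for $i\in F_n$. Along a free ultrafilter, $(p_ny^l)_l$ converges to a point $s^n\in Q_n$. This gives (3) with $C_n=\{y^l: l\in\mathbb N\}$.

In both cases take

$$J_n=\{i: y_i\ne a_i\text{ for some }y\in C_n\}.$$

Let $B$ be a box of diameter at most $1$ around a cluster point of $(s^n)$. Choose $n$ with $s^n\in B$ and $I(B)\cap J\subset F_n$. By (3) there is $y\in C_n$ with $p_ny\in B$. The points $y$ and $p_ny$ differ only on $J\setminus F_n$, which is disjoint from $I(B)$. Hence $y\in B$ as well, contradicting $d(y,p_ny)>1$. ∎

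## 8. Additional remarks: Two variants of the operation $m$.

Nothing above depends on this section. It shows how Theorem A behaves under two other readings of $m$.

**Open covers.** For paracompact factors, Theorem A remains true if only the *open* members of $m\Pi\mu_i$ are adjoined to $\Pi\mu_i$.

Let $\mathcal G$ be an open cover and put $\nu=\lambda\Pi\mu_i$. Call a set small if it is covered by countably many open sets on each of which $\mathcal G$ is $\nu$-uniform. Suppose that $X$ is large. Countable covers are admissible. An open cover of $X_i$ has an open refinement $\bigcup_n\mathcal U_n$ with each $\mathcal U_n$ discrete. Suppose that $A\cap\pi_i^{-1}[U]$ is small for every member $U$ of this refinement, as witnessed by open sets $O_{U,k}\subset\pi_i^{-1}[U]$, $k\in\mathbb N$. By discreteness, $(*)$ and local fineness, $\mathcal G$ is $\nu$-uniform on each set $\bigcup_{U\in\mathcal U_n}O_{U,k}$. So $A$ is small. Thus the open covers of the factors are admissible, and Lemma 4.1 gives a contradiction.

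Hence $\mathcal G$ is $\nu$-uniform on the members of a countable open cover of $X$. By Corollary 6.2 this cover has a closed shrinking, so it is an open member of $m\Pi\mu_i$. One application of (1) finishes the proof.

**Hager's coreflection.** In [4] a uniformity is called *metric-fine* if every uniformly continuous map into a metric space stays uniformly continuous for the fine uniformity of the target. For uniformities, [6] identifies $m\mu$ with the coarsest metric-fine uniformity finer than $\mu$. The two operations differ, and with the latter Theorem A would fail even for two factors.

Let $\Omega$ be the set of finite sequences of countable ordinals, and let $[s]$ be the cone of all extensions of $s$, including $s$. For $e=0,1$, let $Y_e$ be $\Omega$ with the following topology. A sequence whose length is congruent to $e$ modulo $2$ is isolated. Any other $s$ has the basic neighbourhoods

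$$[s]\setminus\bigcup_{\alpha\in F}[s^\frown\alpha],\qquad F\subset\omega_1\text{ finite}.$$

Cones and basic neighbourhoods are clopen. If one basic neighbourhood is chosen at each point, any two are nested or disjoint, and the maximal ones partition $Y_e$. So $Y_e$ is paracompact. The sequences of length at most $n$ form a closed scattered subspace, so $Y_e$ is $\sigma$-partition-complete.

A pair of continuous pseudometrics $d_0,d_1$ on $Y_0,Y_1$ partitions $Y_0\times Y_1$ into products of classes of points at distance zero. These partitions generate a uniformity $\rho$ finer than the product of the fine uniformities. Any countably many of them are refined by a single one. A $\rho$-uniformly continuous map into a metric space is therefore constant on the members of one such partition, and so $\rho$ is metric-fine.

Call a set large if it contains some $[s]\times[s]$. If $s$ is not isolated in $Y_e$, then $[s^\frown\alpha]$ has $d_e$-diameter zero for all but countably many $\alpha$. Hence every cone contains a cone of diameter zero for both $d_0$ and $d_1$. By Lemma 2.1(2), all covers in $\lambda\rho$ are admissible.

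On the other hand, the diagonal of $Y_0\times Y_1$ is closed, since cones separate points. It is discrete, since each $s$ is isolated in one factor. The open sets containing at most one diagonal point thus form a cover with no large member, and this cover is not in $\lambda\rho$.
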